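\documentclass[envcountsame]{llncs}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}

\title{Fast Approximation in Subspaces by First-Fit Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Kowalik, Mucha, Pilipczuk and Sankowski showed that an $n$-point doubling metric can be stored in $O(n\log n)$ space so that a $(1+\eps)$-pseudospanner with $O(k)$ edges for any $k$ points can be produced in $O(k(\log k+\log\log n))$ time, without access to the metric. This gives fast approximation algorithms for {\sc Steiner Tree} and other problems on subspaces. We give a short, self-contained proof of their theorem, with query time $O(k\log k)$. The data structure is a constant number of locality-sensitive orderings, with a number written between every two consecutive points. We build them in one first-fit pass over the pairs of points and bound their number by one pigeonhole argument. No hierarchy of nets or partitions is used, and no separate distance oracle.
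\end{abstract}

\section{Introduction}

\paragraph{Motivation}
Suppose that a large network stays fixed while small groups of its users keep asking for cheap trees that connect them. One would like to store much less than the distance matrix, and still serve each group in time nearly linear in its size. Cygan et al.~\cite{ckmps} proved that this is possible in doubling metrics. Their proof builds and compresses a partition tree, records the levels at which its nodes become neighbours, and uses a path decomposition to recover this information for a given subset. We show that a greedy preprocessing rule reduces the whole query to sorting and table lookups.

\paragraph{The Model}
We work in the model of~\cite{ckmps}. Let $(V,d)$ be a metric space on $n\ge2$ points, and let $B(x,r)$ be the closed ball of radius $r$ around $x$. The space has \emph{doubling constant} $\lambda$ if each ball can be covered by $\lambda$ balls of half its radius. A polynomial-time preprocessing stage reads $d$ and outputs a data structure. A query is a set $S\subseteq V$ of $k$ points, and it must be answered from the data structure alone. A point or an edge weight occupies $O(1)$ words. As in~\cite{ckmps}, the constants in time and size bounds may depend on $\lambda$ and $\eps$.

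A \emph{$(1+\eps)$-pseudospanner} for $S$ is an edge-weighted graph $H$ on $S$ whose shortest path metric $d_H$ satisfies
\[ d(u,v)\le d_H(u,v)\le(1+\eps)\,d(u,v)\qquad\text{for all }u,v\in S. \]
The weight of an edge may exceed the distance between its ends.

\paragraph{Our Results}
We give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $(V,d)$ have doubling constant $\lambda$ and let $0<\eps\le1$. One can compute in polynomial time a data structure of size $O(n\log n)$ which, given any $S\subseteq V$ with $|S|=k$, returns a $(1+\eps)$-pseudospanner for $S$ with $O(k)$ edges in time $O(k\log k)$. Both stages are deterministic.
\end{theorem}

This is the pseudospanner theorem of~\cite[Section~3.1]{ckmps}, with the term $k\log\log n$ removed from the query time. The proof consists of Sections~\ref{sec:orderings} and~\ref{sec:spanner} and relies on no outside result. A standard range maximum structure lowers the space to $O(n)$.

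The {\sc Steiner Tree} result of~\cite{ckmps} follows at once (Section~\ref{sec:apps}). Two further applications in that paper use the partition tree itself: dynamic spanning trees and {\sc Facility Location} with unrestricted facilities. We derive them without the tree in Section~\ref{sec:dynamic} and Appendix~\ref{app:fl}. The subtree extraction procedure of~\cite{ckmps} is therefore not needed for any of the applications.

\paragraph{Related Work}
The bounds of Theorem~\ref{thm:main} can also be assembled from results that appeared after~\cite{ckmps}. Our contribution is the construction in Section~\ref{sec:orderings} and its analysis. We build on three lines of work.
\begin{itemize}
\item Locality-Sensitive Orderings --- these are due to Chan, Har-Peled and Jones~\cite{chj}, and so is the argument that joining consecutive points gives a spanner. Filtser and Le~\cite{fl} first showed that a constant number of orderings suffices in a doubling metric.
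\item Dumbbell Trees and Tree Covers --- the idea of distributing well-separated pairs among a constant number of hierarchies goes back to Arya et al.~\cite{admss}.
\item Greedy Pair Decompositions --- selecting an uncovered pair and discarding all pairs close to it is the rule of Gao and Zhou~\cite{gz}.
\end{itemize}
Appendix~\ref{app:related} compares our proof with the shortest one we can assemble from the literature.

\section{Labelled orderings}\label{sec:orderings}

A \emph{chain} is a sequence of distinct points of $V$ in which every two consecutive points are joined by a link carrying a number, its \emph{label}. The diameter of a chain is the diameter of its point set in the metric $d$. A \emph{labelled ordering} is a chain that contains all of $V$. For a labelled ordering $\pi$ and points $u\ne v$, let $w_\pi(u,v)$ be the largest label between $u$ and $v$ in $\pi$.

Fix $0<\delta<1/4$. We construct a family of labelled orderings with three properties.
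\begin{enumerate}[{\bf(1)}]
\item {\bf Domination:} $d(u,v)\le w_\pi(u,v)$ for every ordering $\pi$ and all $u\ne v$.
\item {\bf Locality:} For all $u\ne v$, some ordering contains an interval $A\ni u$ immediately followed by an interval $A'\ni v$, such that $A$ and $A'$ have diameter at most $4\delta\, d(u,v)$, and all labels in their concatenation $AA'$ are at most $(1+4\delta)\,d(u,v)$.
\item {\bf Few orderings:} There are at most $N^2+1$ orderings, where $N=\lambda^{\lceil\log_2(16/\delta^2)\rceil}$.
\end{enumerate}

\subsection{The first-fit construction}

We maintain \emph{layers} $1,2,\ldots$, each of which is a partition of $V$ into chains. A layer that has not been used yet consists of one-point chains and need not be stored.

\begin{algorithm}\label{alg}
Initially no pair is marked. Scan the ordered pairs $(x,y)$ of distinct points by nondecreasing distance, skipping those that are marked when their turn comes. Call the others \emph{selected}. For a selected pair $(x,y)$, put $r=d(x,y)$, $X=B(x,\delta r)$ and $Y=B(y,\delta r)$, and do the following.
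\begin{enumerate}
\item Mark all pairs in $X\times Y$.
\item Take the first layer in which every chain meeting $X\cup Y$ has diameter at most $\delta r$.
\item In this layer, concatenate the chains meeting $X$ into a chain $A$, and those meeting $Y$ into a chain $A'$, each in any order. Then concatenate these two into $AA'$. Give every new link the label $(1+4\delta)r$.
\end{enumerate}
After the scan, concatenate the chains of each used layer into one ordering, giving every new link the label $\diam V$.
\end{algorithm}

Step~2 always succeeds, because an unused layer qualifies. In the chosen layer, the chains meeting $X$ lie in $B(x,2\delta r)$ and the chains meeting $Y$ lie in $B(y,2\delta r)$. These balls are disjoint, as $4\delta<1$. Hence Step~3 is well defined, and
\begin{equation}\label{eq:diam}
\diam A,\ \diam A'\le4\delta r,\qquad \diam AA'\le(1+4\delta)r\le2r. \tag{$*$}
\end{equation}
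There are fewer than $n^2$ pairs and each uses at most one layer, so the running time is polynomial.

\subsection{Analysis}

\begin{lemma}
The orderings have Properties~(1) and~(2).
\end{lemma}

\begin{proof}
Once a chain is formed, it remains an interval of its layer and keeps its labels.

For~(1), consider the step at which $u$ and $v$ first enter a common chain of the given layer. This step puts a new link between them. The label of this link is at least the diameter of the resulting chain, either by~\eqref{eq:diam} or because it equals $\diam V$. So it is at least $d(u,v)$.

For~(2), the pair $(u,v)$ is marked by itself or by a pair scanned before it. The marking pair therefore has $r\le d(u,v)$, and its chains $A$ and $A'$ contain $u$ and $v$, respectively. Their diameters are bounded by~\eqref{eq:diam}. Since pairs are scanned by nondecreasing distance, all labels in $AA'$ are at most $(1+4\delta)r$.\qed
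\end{proof}

It remains to count the layers. The point is that a layer can be rejected in Step~2 only because of a nearby selected pair of comparable length, and the marking leaves few such pairs.

\begin{lemma}\label{lem:few}
The orderings have Property~(3).
\end{lemma}

\begin{proof}
Fix a selected pair $(x,y)$ with $r=d(x,y)$. It suffices to show that Step~2 rejects at most $N^2$ layers for this pair.

A rejected layer has a chain $L$ that meets $X\cup Y$ and has diameter greater than $\delta r$. As $L$ is not a single point, it was formed in Step~3 for an earlier selected pair $(x',y')$, and it contains $x'$ and $y'$. Call $(x',y')$ the \emph{witness} of the layer. Each selected pair acts on one layer, so different layers have different witnesses. By~\eqref{eq:diam},
\[ \delta r<\diam L\le 2d(x',y')\le 2r. \]
Since $L$ meets $X\cup Y\subseteq B(x,2r)$, every witness satisfies
\[ x',y'\in B(x,4r)\qquad\text{and}\qquad d(x',y')>\delta r/2. \]

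Applying the doubling property $\lceil\log_2(16/\delta^2)\rceil$ times covers $B(x,4r)$ by $N$ balls of radius at most $\delta^2r/4$. So we can partition $B(x,4r)$ into at most $N$ cells of diameter at most $\delta^2r/2$. Suppose there are more than $N^2$ witnesses. Then two of them, $(x',y')$ and a later one $(x'',y'')$, have $x',x''$ in a common cell and $y',y''$ in a common cell. Thus
\[ d(x',x''),\ d(y',y'')\le\delta^2r/2<\delta\, d(x',y'). \]
This means that $(x',y')$ marked $(x'',y'')$, so the latter was not selected, a contradiction.\qed
\end{proof}

\section{Pseudospanners and their applications in approximation}

\subsection{From orderings to pseudospanners}\label{sec:spanner}

We follow the spanner construction of~\cite{chj}, with the labels supplying the edge weights.

\begin{proof}[of Theorem~\ref{thm:main}]
\emph{Preprocessing.} Run Algorithm~\ref{alg} with $\delta=\eps/20$. By Property~(3) it returns $O(1)$ orderings. For each ordering $\pi$, store the position of every point. For each $j\le\log_2n$, store also the maximum of every run of $2^j$ consecutive labels. Finally, tabulate $\lfloor\log_2\ell\rfloor$ for $1\le\ell\le n$. This takes $O(n\log n)$ space. A run of $\ell$ labels is the union of two runs of length $2^{\lfloor\log_2\ell\rfloor}$, so $w_\pi(u,v)$ can be read off in constant time.

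\emph{Query.} For each ordering $\pi$, sort $S$ by position in $\pi$, and join every two consecutive points $u,v$ of the sorted list by an edge of weight $w_\pi(u,v)$. Among parallel edges keep a lightest one. The resulting graph $H$ has maximum degree $O(1)$ and is built in $O(k\log k)$ time.

\emph{Stretch.} Property~(1) and the triangle inequality give $d_H\ge d$ on $S$. We prove $d_H(u,v)\le(1+\eps)d(u,v)$ for $u,v\in S$ by induction on $d(u,v)$. The case $u=v$ is trivial. Otherwise take the ordering and the intervals $A\ni u$ and $A'\ni v$ given by Property~(2). Let $u'$ be the last point of $S$ in $A$, and let $v'$ be the first point of $S$ in $A'$. These points are consecutive in the sorted list, so $H$ has an edge $u'v'$ of weight at most $(1+4\delta)d(u,v)$. Both $d(u,u')$ and $d(v',v)$ are at most $4\delta\, d(u,v)<d(u,v)$, so the induction hypothesis applies to them. Hence
\begin{align*}
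d_H(u,v)&\le d_H(u,u')+d_H(u',v')+d_H(v',v)\\
&\le\bigl(1+4\delta+8\delta(1+\eps)\bigr)\,d(u,v)\le(1+20\delta)\,d(u,v),
\end{align*}
and $20\delta=\eps$.\qed
\end{proof}

\begin{remark}
The table of maxima is the usual sparse table. An array of $n$ numbers can also be preprocessed in $O(n)$ time and space so that the maximum of any interval is found in $O(1)$ time~\cite{bfc}. With that structure in place of the table, Theorem~\ref{thm:main} holds with space $O(n)$.
\end{remark}

\subsection{Approximation algorithms}\label{sec:apps}

Assume that the data structure has been built. As in~\cite{ckmps}, an edge of a solution is reported as a pair of points of the metric.

\begin{corollary}[Steiner Tree and TSP]\label{cor:steiner}
For a set $S\subseteq V$ of $k$ points, a Steiner tree and a Hamiltonian cycle, each of length at most $2(1+\eps)$ times the respective optimum, can be found in time $O(k\log k)$.
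\end{corollary}

\begin{proof}
Compute a minimum spanning tree $T$ of $H$ by Kruskal's algorithm. Replacing each edge of a minimum spanning tree of $(S,d)$ by a shortest path in $H$ gives a connected spanning subgraph of $H$. So $T$ has weight at most $(1+\eps)\MST(S)$, and its true length is no larger than its weight.

Doubling an optimal Steiner tree and shortcutting an Euler tour shows that $\MST(S)$ is at most twice the Steiner optimum. This proves the first claim. The same operation applied to $T$ gives a Hamiltonian cycle of length at most $2(1+\eps)\MST(S)$, and no Hamiltonian cycle is shorter than $\MST(S)$.\qed
\end{proof}

Cygan et al.\ solve {\sc Steiner Forest}, {\sc $k$-Center}, {\sc $k$-Median} and {\sc Facility Location} with restricted facilities by running known graph algorithms on the pseudospanner~\cite[Section~3.2]{ckmps}. These deductions do not depend on how the pseudospanner is built. They apply to ours unchanged, and the $\log\log n$ terms disappear.

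\section{Dynamic spanning and Steiner trees}\label{sec:dynamic}

The orderings do not depend on $S$, so the pseudospanner changes little when $S$ does. Chan et al.~\cite{chj} use this observation in Euclidean space. We combine it with the algorithm of Holm, de Lichtenberg and Thorup~\cite{hlt}. That algorithm deterministically maintains a minimum spanning forest of an initially edgeless graph on $K$ vertices, in $O(\log^4K)$ amortized time per insertion or deletion of an edge.

\begin{theorem}
Given the data structure of Theorem~\ref{thm:main}, one can maintain a spanning tree of length at most $(1+\eps)\MST(S)$ for an initially empty set $S\subseteq V$ under insertions and deletions of points. The algorithm is deterministic and takes $O(\log^4k)$ amortized time per update, where $k=|S|$.
\end{theorem}

\begin{proof}
Keep $S$ in one balanced search tree for each ordering. An update creates or destroys at most three consecutive pairs in each ordering. It therefore changes $O(1)$ edges of $H$, which are found in $O(\log k)$ time. Pass these changes to the algorithm of~\cite{hlt}. To keep its number of vertices proportional to $k$, rebuild it with room for $2k$ vertices whenever $k$ has doubled or halved since the last rebuilding. This adds $O(1)$ amortized edge insertions per update. The length of the tree is bounded as in Corollary~\ref{cor:steiner}.\qed
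\end{proof}

The tree is also a $2(1+\eps)$-approximate Steiner tree. The corresponding result in~\cite{ckmps} has a constant ratio and expected amortized update time $O(\log^5k+\log\log n)$.

\appendix

\section{Related Work}\label{app:related}

\paragraph{Locality-Sensitive Orderings}
The shortest route to Theorem~\ref{thm:main} that we know in the literature has three parts. One takes the orderings of Filtser and Le~\cite{fl} or of La and Le~\cite{ll}, and joins consecutive points as in~\cite{chj}. One then reads the edge weights from the approximate distance oracle of Har-Peled and Mendel~\cite{hm}, or from the ultrametric cover of~\cite{fl}.

The work in this route lies in the cited constructions. Filtser and Le build pairwise partition covers, turn them into a cover by hierarchically separated trees of bounded degree, and convert each tree into several orderings. La and Le start from $O(\log(1/\eps))$ net trees, pair their nodes level by level to obtain a family of new trees, and list the leaves of those.

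Section~\ref{sec:orderings} replaces both the construction of the orderings and the source of the weights. Indeed, each $w_\pi$ is an ultrametric, and Properties~(1) and~(2) give $d\le\min_\pi w_\pi\le(1+4\delta)d$. The number of orderings is $\lambda^{O(\log(2/\eps))}$, which has the same form as the constants in~\cite{ckmps,fl,ll}. We have not optimized the exponent. Our preprocessing is polynomial, as in~\cite{ckmps}, while that of~\cite{hm,ll} is near-linear.

\paragraph{Dumbbell Trees and Tree Covers}
Step~3 of Algorithm~\ref{alg} absorbs the earlier clusters near the two ends of a pair. Steps of this kind occur in dumbbell trees~\cite{admss} and in the covers of doubling metrics in~\cite{bfn,fl,klms}. Those constructions decide in advance which pairs share a hierarchy: they split the scales into classes and separate the pairs within each scale. They must then prove that clusters stay small from one scale to the next. In Algorithm~\ref{alg}, smallness is the condition under which a layer is chosen, so it holds by definition. The scales, their classes and the induction over them all disappear, and only the count in Lemma~\ref{lem:few} remains.

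\paragraph{Greedy Pair Decompositions}
Step~1 on its own is the greedy well-separated pair decomposition of~\cite{gz}, run in order of length. It is also close to the gap-greedy spanner~\cite{as} and to the weak gap property~\cite{smid}. Packing arguments that bound the number of nearby selected pairs are standard in this area; see~\cite{gz,smid} and, recently,~\cite{fonseca}. We use such an argument to bound the number of layers opened by first fit. We never need the linear bound on the total number of selected pairs.

\section{Unrestricted facilities}\label{app:fl}

In this variant of {\sc Facility Location}, each $y\in V$ has an opening cost $f(y)\ge0$, known during preprocessing. A query is a set $C$ of $k$ cities, and facilities may be opened anywhere in $V$. The cost of a solution is its total opening cost plus the distances from the cities to their facilities. We follow the plan of~\cite{ckmps}, which is to store a few candidate facilities for each point, but we define the candidates directly from the metric.

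\subsection{Preprocessing and query}

For every $c\in V$ and every power of two $t$ with $1\le t<2n$, let
\[ R=R_t(c)=\min_{y\in V}\bigl(f(y)/t+d(c,y)\bigr), \]
and let $g=g_t(c)$ attain the minimum. Partition $B(c,R/\eps)$ into $O(1)$ cells of diameter at most $\eps R$. Store the set $F_t(c)$ that consists of $g$ and a cheapest point of each cell. The total space is $O(n\log n)$.

Given $C$, let $F$ be the union of the sets $F_t(c)$ over $c\in C$ and $t<2k$. Then $|F|=O(k\log k)$.

\subsection{Analysis}

\begin{theorem}
Some solution for $C$ opens only facilities in $F$ and costs at most $(2+2\eps)\OPT$.
\end{theorem}

\begin{proof}
Let $y$ be a facility of an optimal solution that serves a nonempty set $D$ of cities, and put $P=\sum_{z\in D}d(z,y)$. It suffices to open a point of $F$ and serve $D$ from it at total cost at most $(2+2\eps)(f(y)+P)$.

Let $c\in D$ be nearest to $y$, so that $|D|\,d(c,y)\le P$. Let $t$ be the power of two with $|D|\le t<2|D|$, and write $R=R_t(c)$ and $g=g_t(c)$. The definition of $R$ gives $|D|R\le f(y)+P$.

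If $d(c,y)\le R/\eps$, replace $y$ by the stored point of its cell. The opening cost does not grow, and the connection cost grows by at most $\eps R|D|\le\eps(f(y)+P)$.

Otherwise $R<\eps\, d(c,y)$, and we replace $y$ by $g$. Every $z\in D$ has $d(z,c)\le2d(z,y)$, so
\[ f(g)+\sum_{z\in D}d(z,g)\le f(g)+t\,d(c,g)+2P=tR+2P. \]
Finally, $tR\le2\eps|D|\,d(c,y)\le2\eps P$.\qed
\end{proof}

Thorup's implementation~\cite{thorup} of the algorithm of Mahdian, Ye and Zhang~\cite{myz} can now be run on the pseudospanner for $C\cup F$, exactly as in the restricted variant of~\cite{ckmps}. It finds a $(1.52+\eps)$-approximate solution in a weighted graph in near-linear time, with high probability. After rescaling $\eps$, we recover the ratio $3.04+\eps$ of~\cite{ckmps}, with query time $k\log^{O(1)}k$.

\end{document}
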